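# Exactness and the existence of quantum metrics from length functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every countable exact group has a proper length function whose Connes spectral triple is a compact quantum metric space. It can be obtained from any given length function by an arbitrarily slowly growing perturbation, and the matrix version of this statement characterizes exactness. Consequently, Wagner's lift of a metric spectral triple along a saturated Fell bundle over an exact group can always be made metric without changing its K-homology class. In the other direction, we construct a finitely generated group on which no length function gives a compact quantum metric space. For word lengths, we show that finiteness of the Connes diameter depends on the generating set, answering a question of Rieffel. We also give amenable and rapid decay groups whose word lengths are not metric, answering two questions of Klisse.

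## 1. Introduction

Let $G$ be a countably infinite group. Regard $\mathbb C[G]$ as a subalgebra of $C_r^*(G)$ through the left regular representation $\lambda$, and let $\tau$ be the canonical trace. A *length function* is a symmetric subadditive map $G\to[0,\infty)$ vanishing exactly at $e$. It is *proper* if its balls are finite.

More generally, a *weight* is a map $\ell:G\to M_d(\mathbb C)_{\rm sa}$ with $\sup_x\|\ell(gx)-\ell(x)\|<\infty$ for every $g$. Let $D_\ell$ be multiplication by $\ell$ on $\ell^2(G)\otimes\mathbb C^d$. For a Hilbert space $K$ and a finite sum $a=\sum a_g\otimes\lambda_g\in B(K)\odot\mathbb C[G]$, put
$$L_\ell(a)=\|[D_\ell,a]\|.$$
Here and below, amplifications by identity maps are suppressed.

Following Connes [Co], $L_\ell$ defines a distance on the state space of $C_r^*(G)$. Call $\ell$ **metric** if this distance induces the weak\* topology, that is, if it gives a compact quantum metric space in Rieffel's sense. By [OR, Prop. 1.3], this holds exactly when
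$$\{f\in\mathbb C[G]:L_\ell(f)\le1,\ \tau(f)=0\}$$
is totally bounded. The same criterion applies to any spectral triple, with any state in place of $\tau$. The state space has finite diameter exactly when $\|f-\tau(f)\|\le CL_\ell(f)$ for some constant $C$ [Ri, Prop. 2.4].

Call $\ell$ **matrix metric** if it gives a matrix compact quantum metric space in Kaad's sense [Ka] (see also [AK, §2.1]). This means that the following hold uniformly in $n$ and $a\in M_n(\mathbb C[G])$:

- $\operatorname{dist}(a,M_n(\mathbb C))\le CL_\ell(a)$ for some $C$.
- For each $\varepsilon>0$ there are a unital complete isometry $\iota$ and a finite-rank unital completely positive (u.c.p.) map $\Phi$, from $\mathbb C[G]$ into a common operator system, with $\|\iota(a)-\Phi(a)\|\le\varepsilon L_\ell(a)$.

Matrix metric implies metric.

### Previous results

Rieffel [Ri] asked which length functions are metric, and proved that word lengths on $\mathbb Z^d$ are. The main positive results since then cover:

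- word lengths on hyperbolic groups (Ozawa–Rieffel [OR]), and weakly geodesic hyperbolic lengths on them (Austad [Au]);
- lengths of bounded doubling, including word lengths on groups of polynomial growth (Christ–Rieffel [CR]);
- products of metric word lengths with word lengths on finite, abelian or infinite dihedral groups (Austad–Kyed [AK]).

Austad and Kyed also show that metric implies matrix metric for amenable groups, and that the standard word length on $F_2$ is not matrix metric. For groups with rapid decay, quantum metrics were obtained from iterated commutators in place of $L_\ell$ [AC]. For crossed products, the question was raised in [HSWZ], and results for acting groups of polynomial growth are in [AKK].

Klisse [Kl] found the first non-metric word lengths, on $(\mathbb Z/2)\wr F_d$ with $d\ge2$. He asked whether there are amenable examples or examples with rapid decay.

Wagner [Wa] uses a weight on $G$ to lift spectral triples from the unit fibre of a saturated Fell bundle to its reduced algebra. He does not address whether the lift is metric. That question contains Rieffel's as the case of the trivial line bundle.

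### New results

Recall that $G$ is *exact* if $C_r^*(G)$ is exact. Amenable groups, linear groups, hyperbolic groups and mapping class groups are all exact.

**Theorem A.** *The following are equivalent.*

1. *$G$ is exact.*
2. *Some proper length function on $G$ is matrix metric.*
3. *For every length function $\ell$ and every $w:G\to(0,\infty)$ tending to infinity, there is a proper length function $\varphi\le w$ such that $\ell+\varphi$ is matrix metric.*

*In particular, every countable exact group has a proper metric length function.*

For example, if $\ell$ is a word length on an exact group, some matrix metric length function lies between $\ell$ and $\ell+\log\log(\ell+3)$.

**Theorem B.** *Let $G$ be exact, let $\ell$ be a matrix-valued length function in the sense of [Wa], and let $w$ be as above. There is a proper length function $\varphi\le w$ with the following property. For every saturated Fell bundle over $G$ with a metric spectral triple on its unit fibre and smooth, spectrally regular factor-system data, the lifted triple defined by $\ell+\varphi$ is metric. It has the same K-homology class as the lift defined by $\ell$.*

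Some hypothesis on the group is needed even for the scalar statement.

**Theorem C.** *There is a finitely generated group on which no weight, and in particular no length function, is metric.*

The perturbation is needed as well.

**Theorem D.**

(a) *Let $G=N\rtimes\mathbb Z$ be finitely generated and not polycyclic, with $N$ abelian. Then no word length on $G$ is metric, and neither is any weight at bounded distance from one.*

(b) *The lamplighter group $(\mathbb Z/2)\wr\mathbb Z$ has one word length for which the state space has finite diameter, and another for which it has infinite diameter.*

(c) *Some finitely generated group with rapid decay has a non-metric word length.*

Part (a) covers the amenable groups $(\mathbb Z/2)\wr\mathbb Z$, $\mathbb Z\wr\mathbb Z$ and $BS(1,n)$ for $n\ge2$. It shows that the condition $w\to\infty$ in Theorem A cannot be replaced by a constant bound. Part (b) answers the question about generating sets in [Ri, Question 2.6]. Parts (a) and (c) answer Klisse's two questions.

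The lengths in Theorem A are in general not word lengths. We do not decide whether being metric depends on the finite generating set.

All proofs of non-metricity use the following observation.

**Criterion.** *If $f_n\in\mathbb C[G]$ satisfy $\|f_n\|\ge1$ and $\sup_nL_\ell(f_n)<\infty$, and their coefficients tend to zero pointwise, then $\ell$ is not metric.*

Indeed, otherwise a subsequence of $f_n-\tau(f_n)$ would converge to a nonzero element of $C_r^*(G)$ with no nonzero Fourier coefficient.

## 2. Perturbing a weight

In this section $G$ need not be exact. For $A\subset G$, let $P_A$ be the coordinate projection. For a finite set $E\subset G$ and an operator $T$ on $K\otimes\ell^2(G)$, put
$$\eta_E(T)=\sup\{\|P_ATP_B\|:AB^{-1}\cap E=\varnothing\}.$$
Finite sets $A,B$ suffice in this supremum.

**Proposition 2.1.** *Let $\ell$ be a weight and let $w:G\to(0,\infty)$ tend to infinity. There is a proper length function $\varphi\le w$ such that, for every integer $M\ge1$, some finite $E\subset G$ satisfies*
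$$\eta_E(a)\le\frac2M\,L_{\ell+\varphi}(a)\qquad\text{for all }K\text{ and all }a\in B(K)\odot\mathbb C[G].$$

Since $a$ commutes with right translations, its Lipschitz seminorm detects the behaviour of the weight on every translate of a finite set. We will give $\varphi$ a prescribed jump between $Ax$ and $Bx$ for suitable distant points $x$. A length function is symmetric and Lipschitz on both sides, so $x$ has to be chosen with care.

Put $u(g)=\frac19\min(w(g),w(g^{-1}))^2$, and let $\kappa(g)$ be the infimum of $\sum u(g_i)$ over all factorizations $g=g_1\cdots g_k$ with $k\ge0$. Since $\inf u>0$ and $u\to\infty$, this is a proper length function. It satisfies $3\sqrt\kappa\le w$. Define
$$\rho(x,y)=\min\{\kappa(s)+\kappa(t):x=syt\},\qquad \bar\rho(x,y)=\min\{\rho(x,y),\rho(x,y^{-1})\}.$$
Inversion is an isometry of the metric $\rho$, so $\bar\rho$ is a pseudometric. Its balls are finite, and $\bar\rho(e,g)=\kappa(g)$.

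**Lemma 2.2.** *There is a sequence $x_n\to\infty$ in $G$ with the following property. For every $R$ there is a finite set $E$ such that, whenever $yz^{-1}\notin E$, we have $\bar\rho(yx_n,zx_n)>R$ for all large $n$.*

*Proof.* Let $\Delta$ be the set of elements with finite conjugacy class, and put
$$U_n=\{x:\kappa(x)>n,\text{ and }\kappa(xtx^{-1})>n\text{ for all }t\notin\Delta\text{ with }\kappa(t)\le n\}.$$
The complement of $U_n$ is a finite union of points and of cosets of centralizers of infinite index. By B. H. Neumann's lemma [Ne], a group is not a finite union of cosets of infinite-index subgroups. Hence $U_n\neq\varnothing$. Also $yU_n\subset U_m$ when $n\ge m+2\kappa(y)$.

Let $I(x)=\rho(x,x^{-1})$. There are two cases.

- If $I$ is unbounded on every $U_n$, choose $x_n\in U_n$ with $I(x_n)>n$.
- Otherwise $I\le C$ on some $U_m$, and we choose $x_n\in U_n$ arbitrarily.

We first prove the assertion for $\rho$. Suppose that $\rho(yx_n,zx_n)\le R$ infinitely often. Then there are fixed $s,t$ of $\kappa$-length at most $R$ with $yx_n=szx_nt$ for infinitely many $n$. For these $n$, the element $x_ntx_n^{-1}=z^{-1}s^{-1}y$ is constant, which forces $t\in\Delta$. Therefore
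$$yz^{-1}=s\,(zx_n)t(zx_n)^{-1}$$
lies in a finite set depending only on $R$.

To pass to $\bar\rho$, use
$$\rho(yx_n,(zx_n)^{-1})\ge|I(zx_n)-\rho(yx_n,zx_n)|.$$
In the first case the right side tends to infinity, because $I(zx_n)\ge n-2\kappa(z)$ and $\rho(yx_n,zx_n)\le\kappa(yz^{-1})$. In the second case it is eventually at least $\rho(yx_n,zx_n)-C$, and we apply the assertion for $\rho$ with $R+C$. ∎

*Proof of Proposition 2.1.* Put $\delta=\sqrt{\bar\rho}$, again a pseudometric, and $\ell_0=\ell+2\sqrt\kappa$. Since $\ell_0$ is a weight, we may pass to a subsequence along which
$$\beta(y)=\lim_n\big(\ell_0(yx_n)-\ell_0(x_n)\big)$$
exists for every $y$. Let $E_M$ be the set from Lemma 2.2 for $R=M^2$.

Consider the quadruples $(M,A,B,t)$ in which $M\ge1$ is an integer, $A$ and $B$ are finite nonempty sets with $AB^{-1}\cap E_M=\varnothing$, and $t\in\{0,M\}$. List them as $(M_j,A_j,B_j,t_j)_{j\ge1}$, each appearing infinitely often. Inductively choose $n_1<n_2<\cdots$ so that the sets $Z_j=(A_j\cup B_j)x_{n_j}$ satisfy
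$$\delta(A_jx_{n_j},B_jx_{n_j})\ge M_j,\qquad \delta\Big(Z_j,\ \{e\}\cup\bigcup_{i<j}Z_i\Big)\ge\max_{i\le j}M_i.$$
The first condition is possible by Lemma 2.2, and the second because balls are finite. Define
$$\psi(g)=\sup_j\big(t_j-\delta(g,A_jx_{n_j})\big)_+,\qquad \varphi=2\sqrt\kappa+\psi.$$
Each term of the supremum is $1$-Lipschitz for $\delta$ and vanishes at $e$. So $\psi$ is $1$-Lipschitz and symmetric, with $0\le\psi\le\sqrt\kappa$. It equals $t_j$ on $A_jx_{n_j}$ and $0$ on $B_jx_{n_j}$.

If $\kappa(g)\le\kappa(h)$, then
$$\sqrt{\kappa(gh)}\le\sqrt{\kappa(h)}+\tfrac12\sqrt{\kappa(g)},\qquad \psi(gh)\le\psi(h)+\sqrt{\kappa(g)}.$$
Hence $\varphi(gh)\le\varphi(h)+2\sqrt{\kappa(g)}\le\varphi(h)+\varphi(g)$. The other case follows by taking inverses. Thus $\varphi$ is a proper length function and $\varphi\le w$.

Write $\ell'=\ell+\varphi$ and fix $M,A,B$ as above. The block $P_{Ax}[D_{\ell'},a]P_{Bx}$ is the finite matrix
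$$\big(a_{yz^{-1}}\otimes(\ell'(yx)-\ell'(zx))\big)_{y\in A,\,z\in B}.$$
Take $x=x_{n_j}$ and let $j\to\infty$ through the occurrences of $(M,A,B,t)$. This gives
$$\Big\|\big(a_{yz^{-1}}\otimes(\beta(y)-\beta(z)+t)\big)_{y\in A,\,z\in B}\Big\|\le L_{\ell'}(a)\qquad(t=0,M).$$
Subtracting the two matrices gives $M\|P_AaP_B\|\le2L_{\ell'}(a)$. ∎

## 3. Proof of Theorem A

Exactness is equivalent to property A [BO, Thm. 5.1.6]: for every finite $E$ and every $\theta>0$, there are a finite set $F_0$ and probability measures $\nu_x$ supported in $F_0x$ with
$$\|\nu_{gx}-\nu_x\|_1\le\theta\qquad(g\in E,\ x\in G).$$

The next lemma is a quantitative form of the theorem of Špakula and Zhang [SZ] on quasi-local operators. Our proof uses the rounding procedure of Kleinberg and Tardos [KT].

**Lemma 3.1.** *Let $G$ be exact, $E$ finite and $\varepsilon>0$. There are a finite set $F$ and a u.c.p. Schur multiplier $\Phi$ on $B(\ell^2G)$ with $\Phi(\lambda_g)=0$ for $g\notin F$, such that*
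$$\|T-\Phi(T)\|\le2\eta_E(T)+\varepsilon\|T\|\qquad\text{for all }T\in B(K\otimes\ell^2G).$$

*Proof.* Choose $\theta$ with $4\sqrt{|E|\theta}\le\varepsilon$, and take $F_0$ and $\nu_x$ as above. The sets
$$\Omega_x=\{(z,s):s<\nu_x(z)\}\subset G\times[0,1]$$
have measure one. Take a Poisson process of unit intensity on $G\times[0,1]\times[0,\infty)$, viewing the last coordinate as time. Let $c(x)$ be the $G$-coordinate of the earliest point over $\Omega_x$.

If the earliest point over $\Omega_x\cup\Omega_y$ lies over $\Omega_x\cap\Omega_y$, then $c(x)=c(y)$. Thus
$$\mathbb P(c(x)\ne c(y))\le\|\nu_x-\nu_y\|_1.$$
Also, $c(x)=c(y)$ implies $xy^{-1}\in F:=F_0^{-1}F_0$. Put
$$\Phi_c(T)=\sum_zP_{c^{-1}(z)}TP_{c^{-1}(z)},\qquad\Phi=\mathbb E\,\Phi_c.$$
Then $\Phi$ is a u.c.p. Schur multiplier annihilating $\lambda_g$ for $g\notin F$.

Let $Q=\{x:c(gx)=c(x)\text{ for all }g\in E\}$, so that $\mathbb P(x\notin Q)\le|E|\theta$ for every $x$. For fixed $c$, give the fibres of $c$ independent fair signs, and let $U$ be the resulting diagonal unitary. The average of $UTU$ over the signs is $\Phi_c(T)$. If $A$ and $B$ are the positive and negative parts of $Q$, then
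$$P_Q(T-UTU)P_Q=2(P_ATP_B+P_BTP_A).$$
Both $AB^{-1}$ and $BA^{-1}$ miss $E$, so this operator has norm at most $2\eta_E(T)$.

Hence $S_c=T-\Phi_c(T)$ satisfies $\|P_QS_cP_Q\|\le2\eta_E(T)$ and $\|S_c\|\le2\|T\|$. For unit vectors $\xi,\zeta$ we get
$$|\langle S_c\xi,\zeta\rangle|\le2\eta_E(T)+2\|T\|\big(\|(1-P_Q)\xi\|+\|(1-P_Q)\zeta\|\big).$$
Take expectations and use $\mathbb E\|(1-P_Q)\xi\|^2\le|E|\theta$, and the same bound for $\zeta$. ∎

**(1)⇒(3).** Let $\ell'=\ell+\varphi$ be given by Proposition 2.1. Apply Lemma 3.1 with $\varepsilon=\frac12$. For each $M$ we get a finite set $F_M$ such that
$$\|a\|\le\frac8M\,L_{\ell'}(a)+2\sum_{g\in F_M}\|a_g\|\qquad(a\in B(K)\odot\mathbb C[G]).\tag{3.1}$$
The $(g,e)$ entry of the commutator gives
$$\|a_g\|\,\|\ell'(g)\|\le L_{\ell'}(a).\tag{3.2}$$
Both inequalities hold for any weight $\ell$ with $\ell(e)=0$.

Since $\ell'(g)\ne0$ for $g\ne e$, they imply $\|a-a_e\otimes1\|\le CL_{\ell'}(a)$, with $C$ independent of $K$. Now take arbitrary $M$ and $\varepsilon$, and apply Lemma 3.1 to $a-a_e\otimes1$. This gives
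$$\|a-\Phi(a)\|\le(4/M+C\varepsilon)\,L_{\ell'}(a).$$
The restriction of $\Phi$ to $\mathbb C[G]$ has finite rank, so $\ell'$ is matrix metric.

**(3)⇒(2)** is immediate.

**(2)⇒(1).** This is the standard slice map argument. Put $A=C_r^*(G)$, let $J$ be an ideal in a C\*-algebra $C$, and let $x$ lie in the kernel of $C\otimes_{\min}A\to(C/J)\otimes_{\min}A$. We must show that $x\in J\otimes_{\min}A$.

Fix $\theta>0$ and approximate $x$ by an element of $C\odot\mathbb C[G]$. The matrix metric inequality extends to operator coefficients by compression. It therefore provides $\iota$ and $\Phi$ with
$$\|(\mathrm{id}\otimes\iota)x-(\mathrm{id}\otimes\Phi)x\|\le\theta.$$
All slices $(\mathrm{id}\otimes\omega)x$ with $\omega\in A^*$ lie in $J$. As $\Phi$ has finite rank, $(\mathrm{id}\otimes\Phi)x$ is a finite sum of tensors with first leg in $J$. Since $\iota$ is completely isometric, an approximate unit $(e_\mu)$ of $J$ satisfies $\limsup_\mu\|x-(e_\mu\otimes1)x\|\le\theta$. Letting $\theta\to0$ finishes the proof. ∎

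## 4. Proof of Theorem B

We recall the construction of [Wa]. A *matrix-valued length function* is a weight with $\ell(e)=0$ and $m(g):=\min\operatorname{Spec}|\ell(g)|\to\infty$.

Let $\mathcal B=(B_g)$ be a saturated Fell bundle with unital unit fibre $B$, and let $(B_0,\mathcal H_B,D_B)$ be a faithfully represented spectral triple on $B$. Factor-system data come from isometries $s(g)\in B_{g^{-1}}\otimes H_g$, where $H_g$ is finite-dimensional and $s(e)=1$. Smoothness implies that $p(g)=s(g)s(g)^*$ has entries in $B_0$. The smooth algebra consists of finite sums $\xi=\sum\xi_g$ with $\xi_g\in s(g)^*(B_0\otimes H_g)$.

This algebra acts by a representation $\pi$ on $\mathcal H=\bigoplus_g\mathcal H_g$, where
$$\mathcal H_g=B_g\otimes_B\mathcal H_B\cong p(g)(\mathcal H_B\otimes H_g).$$
Put $D_{\rm fib}=\bigoplus_gp(g)(D_B\otimes1)p(g)$, and let $M_\ell$ act as $\ell(g)$ on $\mathcal H_g\otimes\mathbb C^d$. Spectral regularity ensures that the commutators $[D_{\rm fib},\pi(\xi)]$ are bounded. With the Pauli matrices $\sigma_1,\sigma_2$, the operator
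$$D_{\rm fib}\otimes\sigma_1+M_\ell\otimes\sigma_2$$
defines a spectral triple on $C_r^*(\mathcal B)$ [Wa, Thm. 5.3]. For separable $B$ it represents $[M_\ell]\otimes_B[D_B]$ [Wa, Prop. 5.5]. In our situation $B$ is separable, because the base triple is metric.

*The choice of $\varphi$.* Decrease $w$ so that $w=o(m)$ and $w(g)<\|\ell(g)\|$ whenever $\ell(g)\ne0$. Take $\varphi$ from Proposition 2.1. It does not depend on the bundle.

Then $\ell'=\ell+\varphi$ is a matrix-valued length function vanishing only at $e$. The difference of the bounded transforms of $\ell(g)$ and $\ell'(g)$ tends to zero as $g\to\infty$. Since each $B_g$ is finitely generated projective, this difference is a compact operator on the Hilbert module $\ell^2(\mathcal B)\otimes\mathbb C^d$. Hence $[M_{\ell'}]=[M_\ell]$, and the two lifts have the same class.

Let $L$ be the Lipschitz seminorm of the lift defined by $\ell'$. Conjugating by $\sigma_1$ shows that $L(\xi)$ dominates both $\|[D_{\rm fib},\pi(\xi)]\|$ and $\|[M_{\ell'},\pi(\xi)]\|$.

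*Reduction to finitely many fibres.* Put $a=\sum\pi(\xi_g)\otimes\lambda_g$. The space $\mathcal H\otimes\ell^2(G)$ is the direct sum over $x\in G$ of the invariant subspaces $\bigoplus_h\mathcal H_h\otimes\delta_{hx}$. On the $x$-th subspace, $a$ acts as $\pi(\xi)$ and $D_{\ell'}$ acts as $M_{\ell'(\cdot\,x)}$.

The norm of $[M_{\ell'(\cdot\,x)},\pi(\xi)]$ does not depend on $x$. To see this, compute it on the Hilbert module. By saturation, multiplication is a unitary $\ell^2(\mathcal B)\otimes_BB_x\to\ell^2(\mathcal B)$. It carries $[M_{\ell'(\cdot\,x)},\xi]\otimes1$ to $[M_{\ell'},\xi]$. Moreover $T\mapsto T\otimes1$ is isometric, because $B$ acts faithfully on $B_x$.

Thus $\|a\|=\|\xi\|$ and $L_{\ell'}(a)\le L(\xi)$. Now (3.1) and (3.2) give
$$\|\xi\|\le\frac8M\,L(\xi)+2\sum_{g\in F_M}\|\xi_g\|,\qquad\|\xi_g\|\,\|\ell'(g)\|\le L(\xi).\tag{4.1}$$

*Compactness in each fibre.* Fix a state $\omega$ of $B$, and let $\xi$ range over
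$$\mathcal S=\{\xi:L(\xi)\le1,\ \omega(\xi_e)=0\}.$$
The elements $\xi_e$ satisfy $\|[D_B,\xi_e]\|\le1$, so they form a totally bounded set.

For $g\ne e$, the columns $c=s(g)\xi_g\in p(g)(B_0\otimes H_g)$ are bounded by (4.1). Write $\partial c=(D_B\otimes1)c-cD_B$. The $(g,e)$ block of $[D_{\rm fib},\pi(\xi)]$ is $p(g)\partial c$, and
$$\partial c=p(g)\partial c+[D_B\otimes1,p(g)]c.$$
So the entries of $c$ are bounded both in norm and in the Lipschitz seminorm of the base. Hence the elements $\xi_g=s(g)^*c$ also form a totally bounded set.

Every sequence in $\mathcal S$ therefore has a subsequence that is Cauchy in each fibre. By (4.1), that subsequence is Cauchy in norm. So $\mathcal S$ is totally bounded. ∎

## 5. Solvable groups

### 5.1. Proof of Theorem D(a)

As in [Kl], we average over elements of $N$. Here we average over short clusters of five lamps instead of single lamps.

Write $(v,m)(v',m')=(v+t^mv',m+m')$. Let $\ell$ be the word length of a finite symmetric generating set $\{(v_s,m_s)\}$. Let $N_j$ be the subgroup generated by all $t^iv_s$ with $i\le j$, so that $N=\bigcup_jN_j$.

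If $N_{-1}=N_0$, then $N$ is finitely generated over $\mathbb Z[t^{-1}]$. By Cayley–Hamilton, $t$ then satisfies a monic integer polynomial on $N$. If the same held for $t^{-1}$, then $N$ would be a finitely generated group and $G$ would be polycyclic. So, after possibly replacing $t$ by $t^{-1}$, we can fix $u\in N_0\setminus N_{-1}$.

Put $r(v)=\min\{j\ge0:v\in N_j\}$. Then $r(t^iu)=i$ for $i\ge0$, and $r(v+v')=r(v')$ when $r(v)<r(v')$.

For $k\ge4$ put $n=k^2$. For $n<i\le2n$ and a four-element set $P\subset\{1,\dots,k\}$, let
$$h_{i,P}=t^iu+\sum_{j\in P}t^{i-j}u.$$
We have $r(h_{i,P})=i$. For fixed $i$, these elements are distinct modulo $N_{i-k-1}$. Let $f_k$ be the average of $\lambda_{(h_{i,P},0)}$ over all $n\binom k4$ pairs $(i,P)$. Its coefficients tend to zero, and $\|f_k\|=1$ because $N$ is amenable.

We claim that there is a constant $C$, independent of $k$, such that every $h=h_{i,P}$ satisfies
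$$|\ell(v+h,m)-\ell(v,m)|\le C\big(1+|r(v+h)-r(v)|\big).\tag{5.1}$$
Take a shortest word for $(v,m)$, and call the $\mathbb Z$-coordinate of a prefix its height. Heights start at $0$, change by bounded amounts, and reach at least $r(v)$. So for each $0\le j\le i$, some prefix has height $p$ with $|j-p|\le O(1)+(i-r(v))_+$. Inserting there a word for $(\pm t^{j-p}u,0)$, of length $O(1+|j-p|)$, adds $\pm t^ju$ to $v$. Five such insertions give
$$\ell(v\pm h,m)\le\ell(v,m)+C\big(1+(i-r(v))_+\big).$$
If $r(v)<i$, then $r(v\pm h)=i$. Applying this to $v$ and to $v+h$ proves (5.1).

The commutator $[D_\ell,f_k]$ preserves each $\ell^2(N\times\{m\})$. By (5.1), it is dominated there entrywise by
$$C\Big(f_k+\sum_{i,j\ge0}|i-j|\,\Pi_if_k\Pi_j\Big),$$
where $\Pi_j$ is the projection onto $\ell^2(\{r=j\})$.

For $j<i$, only the elements $h_{i,P}$ contribute to $\Pi_if_k\Pi_j$. So this block vanishes for $i>2n$ and always has norm at most $1/n$. If $i-j>k$, the cosets $h_{i,P}+N_j$ are disjoint, and the norm is at most $\frac1n\binom k4^{-1/2}$. The same bounds hold for $f_k^*$, and hence for $\Pi_jf_k\Pi_i$. Summing over block diagonals gives
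$$L_\ell(f_k)\le C\Big(1+\frac{2k^2}n+\frac{2(2n)^2}{n}\binom k4^{-1/2}\Big)=O(1).$$
A bounded change of $\ell$ preserves this bound, since $\|f_k\|=1$. The Criterion applies. ∎

### 5.2. Proof of Theorem D(b)

Write elements of the lamplighter group as $(\eta,m)$, where $\eta\subset\mathbb Z$ is the finite set of lit lamps. The product is $(\eta,m)(\zeta,n)=(\eta\,\triangle\,(\zeta+m),m+n)$. Let $\mathsf a=(\{0\},0)$ and $\mathsf t=(\varnothing,1)$. The shortest walk from $0$ to $m$ visiting $\eta$ has length
$$W(\eta,m)=2\operatorname{diam}(\eta\cup\{0,m\})-|m|.$$
The generating sets $\{\mathsf a,\mathsf t^{\pm1}\}$ and $\{\mathsf a^i\mathsf t^{\pm1}\mathsf a^j:i,j\in\{0,1\}\}$ have word lengths
$$\ell_1=|\eta|+W,\qquad\ell_2=W+2\cdot1_{\{\mathsf a\}}.$$

*The diameter for $\ell_1$ is finite.* Let $\mathcal C$ be the set of real functions $b$ on $G$ with $\|[b,f]\|\le L_{\ell_1}(f)$ for all $f\in\mathbb C[G]$. It is convex, and it is closed under negation, addition of constants, right translation and pointwise limits.

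Translate $\ell_1$ by $(A\cup\{-n,n\},0)$ with $A$ finite, subtract the value at $e$, and let $n\to\infty$. This shows that
$$b_A(\eta,m)=|\eta|-2|\eta\cap(A+m)|-|m|$$
belongs to $\mathcal C$. A further limit gives the same for every $A\subset\mathbb Z$. Therefore $\mathcal C$ contains
$$n_A:=\tfrac12(b_\varnothing-b_A)=|\eta\cap(A+m)|,\qquad-\tfrac12(b_\varnothing+b_{\mathbb Z})=|m|,$$
and also $m=\lim_n(|m+n|-n)$.

For $b=\theta m+\pi n_A$ with $|\theta|\le\pi$, we have
$$\|f-e^{ib}fe^{-ib}\|\le\|[b,f]\|\le2\pi L_{\ell_1}(f).$$
Choose $\theta$ uniformly and $A$ by independent fair coin tosses. Then $\mathbb E\,e^{i(b(x)-b(y))}=0$ for $x\ne y$. Averaging gives $\|f-\tau(f)\|\le2\pi L_{\ell_1}(f)$.

*The diameter for $\ell_2$ is infinite.* Let $H_k$ be the subgroup of configurations contained in $\{1,\dots,k\}$. Put $p_k=2^{-k}\sum_{h\in H_k}\lambda_h$ and $f=\sum_{k=1}^np_k$. Then $\|f\|=n$ and $\tau(f)<1$, so it suffices to bound $L_{\ell_2}(f)$ independently of $n$.

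Identify each right coset of $H_n$ with $H_n$ by reading the lamps in $\{1,\dots,n\}$. If the coset has a lit lamp beyond $n$, then $W$ is constant on it. Otherwise
$$W=\text{const}-2\sum_{\max(m,0)\le j<n}P_{H_j}.$$
Let $e_j=2^{-j/2}1_{H_j}$. For $k\le j$ we have $[P_{H_j},p_k]=0$, and for $j<k$ we have
$$[P_{H_j},p_k]=2^{-(k-j)/2}(e_je_k^*-e_ke_j^*).$$
So $[W,f]=\sum c_{jk}e_je_k^*$ on the coset, with $|c_{jk}|\le2\cdot2^{-|j-k|/2}$. The Gram matrix $\langle e_j,e_k\rangle=2^{-|j-k|/2}$ has norm less than $6$, and $(c_{jk})$ has norm less than $12$. Thus $\|[W,f]\|\le72$.

The exceptional point contributes at most $4\|f\delta_{\mathsf a}\|\le4\sum_k2^{-k/2}<10$. Hence $L_{\ell_2}(f)\le82$ for all $n$. ∎

## 6. Small cancellation examples

### 6.1. The groups

Let $X_n$ be finite connected graphs of uniformly bounded degree, with girth $g_n\to\infty$ and diameter $O(g_n)$. After passing to a subsequence, Osajda's theorem [Os] (see also [EG]) gives a reduced labelling of their edges by a finite set $S$ with the following property. No word of length at least $g_n/32$ read on a reduced path in $X_n$ is read on another reduced path in $\bigsqcup_mX_m$.

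Let $Y_n\to X_n$ be finite connected normal covers, with the lifted labelling. Put
$$G=\langle S\mid\text{labels of simple closed paths in the }Y_n\rangle.$$
Two lifts of a path differ by a deck transformation, so $\bigsqcup Y_n$ satisfies the graphical small cancellation condition $Gr'(1/32)$. We use two consequences of this condition [GS, §2].

- Every label-preserving map from $Y_n$ to the Cayley graph is an isometric embedding with convex image. We call these images *sheets of type $n$*.
- Every closed path in the Cayley graph bounds a van Kampen diagram in which the boundary of each face $\Pi$ maps bijectively onto a simple cycle in a sheet, and each interior arc of $\Pi$ is shorter than $|\partial\Pi|/32$.

The property of the labelling also gives:

**(P)** *A reduced path of length at least $g_n/32$ in a sheet of type $n$ lies in no other sheet.*

Indeed, its preimages under the two embeddings project to the same path in $X_n$. The embeddings then differ by a deck transformation, and so have the same image.

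**Lemma 6.1.** *Consider such a diagram for a geodesic triangle that is a simple closed curve. Every face has more than $3/4$ of its edges on the boundary, and its edges on any one side are consecutive.*

*Proof.* The diagram is a disc, and we may assume that it has at least two faces. Let $e(\Pi)$ and $i(\Pi)$ count the maximal exterior and interior arcs of $\Pi$. After suppressing vertices of degree two, Euler's formula gives Strebel's inequality (see [GS, §2]):
$$\sum_\Pi\big(6-2e(\Pi)-i(\Pi)\big)\ge6.$$
Call a face bad if at most $3/4$ of its edges are exterior. A bad face has $i\ge9$, and $i\ge33$ if $e=0$. So it contributes at most $-5$.

Any face with $e\ge2$ has $i\ge e$ and contributes at most $0$. Each remaining face has a single exterior arc, which is too long to be geodesic and so has a corner of the triangle in its interior. There are at most three such faces, each contributing at most $3$. Since $9-5<6$, there is no bad face.

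Suppose that two edges of a face on one side are separated by a nonempty segment $\sigma$ containing none of its edges. Choose $\sigma$ shortest among all such instances. By planarity, a face with an edge in $\sigma$ has all its exterior edges in $\sigma$. By minimality they are consecutive. They then form a geodesic, of length at most half the perimeter, so that face is bad. This is a contradiction. ∎

In particular, at most half the edges of a face lie on one side, so every face has edges on at least two sides.

Fix a vertex $o$ and a geodesic spanning tree of the Cayley graph rooted at $o$. An *entry* of a sheet $Z$ is a vertex $z\in Z$ whose tree path from $o$ meets $Z$ only at $z$. By convexity, the tree path to any vertex of $Z$ reaches an entry and then stays in $Z$.

**Lemma 6.2.** *Let $z\ne z'$ be entries of a sheet $Z$ of type $n$. Then $d(z,z')<g_n/32$. Moreover, some sheet $Z'\ne Z$, of type $m$ say, contains final segments of both tree paths that are longer than $\frac7{32}\operatorname{girth}(Y_m)$ and begin no earlier than the point where the paths split.*

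*Proof.* Let $\alpha,\beta$ be the tree paths after they split, and let $\gamma\subset Z$ be a geodesic from $z$ to $z'$. These form a simple geodesic triangle.

Let $\Pi$ be a face with an edge on $\gamma$, and let $Z'$ be its sheet. As $\Pi$ also has an edge on $\alpha\cup\beta$, we have $Z'\ne Z$. By (P), the segment of $\Pi$ on $\gamma$ is shorter than both $g_n/32$ and $|\partial\Pi|/32$. By Lemma 6.1, its segments on $\alpha$ and on $\beta$ are each longer than
$$\big(\tfrac34-\tfrac12-\tfrac1{32}\big)|\partial\Pi|=\tfrac7{32}|\partial\Pi|.$$

Since $K_{3,3}$ is not planar, at most one face has edges on all three sides. Hence all of $\gamma$ lies on $\Pi$, which proves the distance bound. Another face containing the last edge of $\alpha$ would be cut off by $\Pi$ from $\beta$ and $\gamma$, which is impossible. So the segment of $\Pi$ on $\alpha$ is final, and likewise for $\beta$. ∎

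### 6.2. Proof of Theorem C

Averaging over an expander is a quasi-local operation (see [LNSZ]). We sum such averages over all sheets to obtain an element of the group algebra. Large deck groups make its coefficients small.

For large primes $p$, let $X_p$ and $Y_p$ be the Cayley graphs of $SL_2(\mathbb Z/p)$ and $SL_2(\mathbb Z/p^2)$ with generators
$$\begin{pmatrix}1&\pm2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm2&1\end{pmatrix}.$$
The cover $Y_p\to X_p$ is normal, of degree $p^3$. These $4$-regular graphs form a family of expanders by Selberg's theorem [Lu, Ch. 4], and $g_p\ge c\log p$ for some $c>0$ [Ma]. In particular, their diameters are $O(\log p)$, and every real $1$-Lipschitz function on $Y_p$ has variance at most an absolute constant $C_0\ge1$. Let $G$ be the group of §6.1, and let $\mathcal Z_p$ be its set of sheets of type $p$.

**Claim.** *For each $Z\in\mathcal Z_p$, let $F_Z$ be a function supported on $Z$, with mean square at most $C_0$ on $Z$ and $|F_Z|\le\operatorname{diam}Y_p$. Then the operator*
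$$V_F:\ell^2(\mathcal Z_p)\to\ell^2(G),\qquad\delta_Z\mapsto|Y_p|^{-1/2}F_Z,$$
*has norm bounded by an absolute constant.*

Call $y\in Z$ *deep in $Z$* if its tree path ends with a segment in $Z$ of length at least $g_p/32$. By (P), a vertex is deep in at most one sheet of $\mathcal Z_p$. The restrictions of the $F_Z$ to deep vertices are therefore orthogonal, and they contribute an operator of norm at most $\sqrt{C_0}$.

By Lemma 6.2, the other vertices of $Z$ lie within $g_p/16$ of one fixed entry. Since $3^{g_p/2-1}\le|X_p|\le p^3$, there are at most $2\cdot3^{g_p/16}\le2p$ of them. Each vertex of $G$ lies in at most $|X_p|$ sheets of type $p$. The Schur test bounds the remaining operator by
$$\operatorname{diam}(Y_p)\,\big(2p\,|X_p|/|Y_p|\big)^{1/2}=O\big((\log p)/p\big).$$
This proves the Claim.

Let $V$ be the operator for $F_Z=1_Z$, and put $T_p=VV^*$. Then $\|T_p\|\ge1$, and
$$0\le T_p(x,y)=\frac{\#\{Z\in\mathcal Z_p:x,y\in Z\}}{|Y_p|}\le p^{-3}.$$
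Let $b$ be any real $1$-Lipschitz function on the Cayley graph, and let $V'$ be the operator for $F_Z=(b-\operatorname{mean}_Zb)1_Z$. Comparing matrix entries gives
$$[b,T_p]=V'V^*-VV'^*.$$
By the Claim, this is bounded independently of $b$ and $p$.

The kernel $T_p$ has finite propagation and is invariant under left translations. Its conjugate $f_p$ by the unitary $\delta_x\mapsto\delta_{x^{-1}}$ therefore lies in $\mathbb C[G]$. For any weight $\ell$, the real and imaginary parts of the entries of $x\mapsto\ell(x^{-1})$ are Lipschitz on the Cayley graph. So $\sup_pL_\ell(f_p)<\infty$, and the Criterion shows that $\ell$ is not metric. ∎

### 6.3. Proof of Theorem D(c)

For large even $k$, put $R=2^{k/2}$ and $N=2^k+1$, and assume $2k\le R/100$. Let $T$ be the rooted binary tree of depth $k$, with leaves indexed by the nonzero elements of $\mathbb Z/N$. Form $X_k$ by joining each pair of leaves $i,-i$ by a path of length $R$, called a *bridge*.

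Form $Y_k$ from copies $T_h$ of $T$, for $h\in\mathbb Z/N$, by joining leaf $i$ of $T_h$ to leaf $-i$ of $T_{h+i}$ by a bridge. This is a normal cover of $X_k$ with deck group $\mathbb Z/N$. Any two of its trees are joined by exactly one bridge. We have
$$R\le g_k\le R+2k,\qquad\operatorname{diam}X_k\le R+2k,\qquad\operatorname{girth}Y_k\ge3R,\qquad|Y_k|=O(R^5).$$
Let $G$ be the group of §6.1, with the word length $\ell$ defined by $S$.

**Step 1: $G$ has rapid decay.** We must show that $\|f\|\le Cr^s\|f\|_2$ for $f$ supported in the ball of radius $r\ge1$, with constants $C,s$. We use the centroid method (see [Sa]).

For a geodesic $\alpha$, let $\mathcal N(\alpha)$ consist of its vertices and those of every sheet, of any type $k$, that contains a segment of $\alpha$ of length at least $g_k/32$. By (P), there are at most $(|\alpha|+1)^2$ such sheets. Each has $O(|\alpha|^5)$ vertices. Thus $|\mathcal N(\alpha)|$ is polynomially bounded in $|\alpha|$.

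We claim that for every geodesic triangle, the three sets $\mathcal N(\alpha_i)$ have a common vertex. Choose a vertex in each pairwise intersection of the sides so as to minimize the perimeter they span. If two of these vertices coincide, we are done. Otherwise, by minimality, they span a simple subtriangle.

By Lemma 6.1, each face of its diagram has segments longer than $1/8$ of its perimeter on at least two sides. So its vertices lie in at least two of the sets $\mathcal N(\alpha_i)$. If no vertex lay in all three, adjacent faces would determine the same pair of indices, and hence all faces would. A vertex on the third side would then lie in all three sets. This proves the claim.

For each $g$, choose a geodesic from $e$ to $g$, with associated set $\mathcal N_g$. Given finitely supported $f_1,f_2,f_3\ge0$, define matrices
$$F_i(x,y)=f_i(x^{-1}y)\,1[e\in x\mathcal N_{x^{-1}y}].$$
Then $\|F_i\|_{HS}^2=\sum_g|\mathcal N_g|f_i(g)^2$. Translating each triangle so that a common vertex is $e$ gives
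$$\sum_{g_1g_2g_3=e}f_1(g_1)f_2(g_2)f_3(g_3)\le\operatorname{Tr}(F_1F_2F_3)\le\prod_i\|F_i\|_{HS}.$$
Hence $\|f_1*f_2\|_2\le Cr^s\|f_1\|_2\|f_2\|_2$ whenever both functions are supported in the $r$-ball.

For self-adjoint $f$ supported there, it follows that $\|f^{2^{j+1}}\|_2\le C(2^jr)^s\|f^{2^j}\|_2^2$. Therefore
$$\|f\|=\lim_j\|f^{2^j}\|_2^{2^{-j}}\le C(2r)^s\|f\|_2.$$
The general case follows by taking real and imaginary parts.

**Step 2: every sheet has at most twelve entries, for any root $o$.** Suppose that $Z$ has at least two entries. By (P), the sheet $Z'$ in Lemma 6.2 is determined by either one of the two tree paths. So it is the same for all pairs of entries. In this step, $k,R,N$ are the parameters of $Z'$.

By Lemma 6.2, the final segments of length $21R/32$ of the paths to the entries of $Z$ lie in $Z'$ and are pairwise disjoint. On each bridge of $Z'$, mark the two points at distance $R/4$ from its ends. Every geodesic in $Z'$ longer than $R/2+2k$ contains a mark. So it suffices to show that these segments meet at most twelve marks in total.

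Inside $Z'$, the tree paths are geodesics from entries of $Z'$ to entries of $Z$. Both sets of entries have diameter less than $g_k/32\le R/30$. For the first this is Lemma 6.2, and for the second it follows from convexity and (P). Fix points $b$ and $b'$ in the two sets. Every mark $q$ on one of the segments satisfies
$$d(b,q)+d(q,b')\le d(b,b')+4R/30.$$

Collapse the trees of $Z'$ to points. The result is a complete graph with edges of length $R$, and distances decrease by at most $4k$. So in that graph
$$d(b,q)+d(q,b')<d(b,b')+R/2.$$
Choose a complete subgraph on four vertices that contains $b$ and $b'$. An excursion from this subgraph through an outside mark has length at least $R/2$ if it returns to the same vertex, and at least $2R$ otherwise. In either case it can be shortened by at least $R/2$. Thus $q$ lies on one of the six edges of the subgraph, which leaves twelve possibilities.

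**Step 3: distances to the roots have bounded variance.** Let $u_h$ be the root of $T_h$ in a sheet $Z$ of type $k$, and let $h$ be uniform in $\mathbb Z/N$. For $z\in T_0$ and $h\ne0$,
$$d(z,u_h)=\operatorname{depth}(z)+R+2k-2j(h),$$
where $j(h)$ is the depth of the last common ancestor of $z$ and leaf $h$. At most a proportion $2^{-i}$ of the leaves have $j(h)\ge i$. The value $h=0$ contributes $(R+2k)^2/N\le4$ to the second moment about $\operatorname{depth}(z)+R+2k$. So $\operatorname{Var}_hd(z,u_h)\le C_1$ for an absolute constant $C_1$. By symmetry, the same holds for $z$ in any of the trees.

The identity $\operatorname{Var}F=\frac12\mathbb E|F(h)-F(h')|^2$, with $h,h'$ independent, shows that
$$\operatorname{Var}\big(\min_iF_i\big)\le\sum_i\operatorname{Var}F_i.$$
Hence $\operatorname{Var}_hd(z,u_h)\le2C_1$ for $z$ on a bridge. For an arbitrary $o\in G$,
$$d(o,u_h)=\min_{z\text{ an entry of }Z}\big(d(o,z)+d(z,u_h)\big).$$
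By Step 2, $\operatorname{Var}_hd(o,u_h)\le24C_1$.

**Step 4: conclusion.** Choose the sheet so that $u_0=e$. Deck transformations act on it by left translations, so the roots $u_h$ form a subgroup isomorphic to $\mathbb Z/N$. Let $f_k=N^{-1}\sum_h\lambda_{u_h}$. This is a nonzero projection, and its coefficients tend to zero as $k\to\infty$.

On each right coset of this subgroup, $f_k$ is the projection onto the constants. The commutator of that projection with a real function has norm equal to the standard deviation of the function, a formula also used in [AK]. Since $\ell(u_hx)=d(u_{-h},x)$, Step 3 gives
$$L_\ell(f_k)^2=\sup_x\operatorname{Var}_h\ell(u_hx)\le24C_1.$$
By the Criterion, $\ell$ is not metric. ∎
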